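\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\ff}{\mathbf f}
\newcommand{\UU}{\mathbf U}
\newcommand{\UUi}{\mathbf U^\imath}
\newcommand{\UUidot}{\dot{\mathbf U}^\imath}
\newcommand{\AUi}{{}'_{\mathcal A}\dot{\mathbf U}^\imath}
\newcommand{\fU}{\mathfrak U^\imath}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\epsilon}
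\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sK}{\mathsf K}
\newcommand{\sD}{\mathsf D}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Categorification of $\imath$quantum covering groups]{Categorification of $\imath$quantum covering groups\\ of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For quasi-split $\imath$quantum covering groups of super Kac-Moody type, and quasi-split $\imath$quantum groups of symmetrizable type, we construct graded 2-supercategories and prove a basis theorem for their 2-morphisms. The Grothendieck ring is the integral form generated by the $\imath^\pi$-divided powers, and these are classes of indecomposable 1-morphisms. The basis theorem gives the non-degeneracy conjectured by Brundan, Wang and Webster beyond symmetric type. In characteristic $2$ the construction applies to every quasi-split Satake diagram. In other characteristics it applies under explicit conditions, which hold for $\mathfrak{osp}(1|2n)$.
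\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A quantum symmetric pair consists of a quantum group $\UU$ and a coideal subalgebra $\UUi$, the $\imath$quantum group \cite{Le99,Ko14}. Bao and Wang \cite{BW18,BW21} constructed a canonical basis of the modified form $\UUidot$. Quantum covering groups \cite{CHW13} have a second parameter $\pi$ with $\pi^2=1$, which records the parity shift in a categorification \cite{HW15}. Chung \cite{C19,C21} combined the two theories. He defined quasi-split $\imath$quantum covering groups and their $\imath^\pi$-divided powers, and studied their canonical bases. This raises the question whether these algebras are Grothendieck rings of 2-supercategories, as modified quantum groups are for the 2-categories of Khovanov--Lauda and Rouquier \cite{KL10,Ro08,We24}.

When there are no odd nodes, the first answers concerned type AIII \cite{BSWW18} and split rank one \cite{BWW23}. Brundan, Wang and Webster \cite{BWW25} then defined 2-$\imath$quantum groups for all quasi-split diagrams in which $a_{ij}\equiv a_{ji}\pmod 2$ for all nodes $i,j$ fixed by the diagram involution. Their categorification theorem depends on \emph{non-degeneracy}, which says that certain spanning sets of 2-morphisms are bases. They proved this for symmetric Cartan matrices with geometric parameters and conjectured it in general. Their parity assumption excludes the split types $B_n$, $C_n$ and $F_4$.

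On the odd side, Barbier and Schelstraete \cite{BS26} recently defined an odd nil-Brauer category and proved a basis theorem for it. They conjectured that it gives a supercategorification in rank one. They also list the conjecture of \cite{BWW25} as an open problem.

\subsection{The 2-supercategory $\fU$ and its Grothendieck ring}
We define a graded 2-supercategory $\fU$ by generators and relations and prove the following.
\begin{enumerate}
\item It is non-degenerate, over any commutative ground ring and for every choice of its parameters (Theorem~\ref{thm:basis}).
\item Over a field, its Grothendieck ring is the $\Z[q^{\pm1}]^\pi$-form of $\UUidot$ generated by the $\imath^\pi$-divided powers. Each divided power is the class of an indecomposable 1-morphism (Theorem~\ref{thm:K0}).
\end{enumerate}

Over a field of characteristic $2$, parameters exist for every quasi-split diagram, with or without odd nodes. So every quasi-split type is categorified, including the split types $B_n$, $C_n$, $F_4$, and has a basis with structure constants in $\N[q^{\pm1},\pi]$. Over other fields containing $\sqrt{-1}$, we require the odd nodes to be fixed by the involution, together with a parity condition (Lemma~\ref{lem:param}). This includes all diagrams allowed in \cite{BWW25}. For these, (1) is the non-degeneracy conjectured there, in the normalization explained in Remark~\ref{rem:compare}. It also includes $\mathfrak{osp}(1|2n)$ for all $n$.

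We do not treat odd nodes moved by the involution outside characteristic $2$. We also do not claim that the indecomposables give the $\imath$-canonical basis beyond the divided powers.

\subsection{The method}
The usual way to prove non-degeneracy is to construct a sufficiently faithful representation. Instead we build the morphism spaces directly, by induction on the number of crossings. The idea of reducing to finitely many local checks goes back to Bergman \cite{Be78}. It has been developed for diagram categories in \cite{El22,DEL,BS26}, and \cite{BS26} suggests applying it to 2-$\imath$quantum groups.

Two observations keep the checks short enough to do by hand for all Cartan data. First, descents of matchings allow an argument like the classical one for Hecke algebras. Second, an obstruction which commutes with the dots vanishes as soon as one of its coefficients does (Lemma~\ref{lem:support}). Characteristic $2$ becomes available because the relations for bubbles can be written without dividing by $2$.

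The passage from the basis theorem to the Grothendieck ring follows the strategy of \cite{KL10,BWW25}. For the $\imath^\pi$-divided powers we use the basis theorem over $\Z$, and compare the even and odd categories modulo $2$.

\subsection{Organization}
Section~\ref{sec:QCG} recalls $\UUi$ and compares $\UUidot1_\la$ with the half quantum group. Section~\ref{sec:def} defines $\fU$. Section~\ref{sec:local} contains the local computations, and Section~\ref{sec:basis} proves the basis theorem. The Grothendieck ring is computed in Section~\ref{sec:K0}.

\medskip\noindent
{\bf Remark on notation.}
We write $i^*$ for $\tau i$. A vector of degree $n$ and parity $p$ is said to have \emph{weight} $q^{-n}\pi^p$, and $\dim V$ is the sum of the weights of a homogeneous basis of $V$.

\section{The $\imath$quantum covering groups $\UUi$}\label{sec:QCG}

\subsection{Quantum covering groups}
Let $(I,\cdot)$ be a Cartan datum, with $d_i=i\cdot i/2$ and $a_{ij}=i\cdot j/d_i$, and let $p:I\to\{0,1\}$ be a parity. We assume either that $p=0$, or that the datum is bar-consistent: $p(i)\equiv d_i \pmod 2$ for all $i$, and $a_{ij}$ is even whenever $i$ is odd. Fix an $X$-regular and $Y$-regular root datum with simple roots $\alpha_i$. Put $R^\pi=R[\pi]/(\pi^2-1)$ for a ring $R$, and
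\[
\A=\Z[q^{\pm1}],\quad q_i=q^{d_i},\quad \pi_i=\pi^{p(i)},\quad \bar q=\pi q^{-1},\quad
[n]_i=\frac{(\pi_iq_i)^n-q_i^{-n}}{\pi_iq_i-q_i^{-1}}.
\]
If $p=0$ we take $\bar q=q^{-1}$ instead.

We use the conventions of \cite{CHW13,C21}. The $\Q(q)^\pi$-algebra $\ff$ is generated by elements $\theta_i$ subject to the Serre relations, and ${}_\A\ff$ is generated over $\A^\pi$ by their divided powers. For $\bi=(i_1,\dots,i_n)$ put $\theta_\bi=\theta_{i_1}\cdots\theta_{i_n}$. There are twisted derivations ${}_ir$, $r_i$ and a non-degenerate symmetric form with $(1,1)=1$, ${}_ir(\theta_j)=\delta_{ij}$ and
\begin{equation}\label{eq:der}
{}_ir(xy)={}_ir(x)y+\pi^{p(x)p(i)}q^{|x|\cdot i}x\,{}_ir(y),\qquad
(\theta_iy,x)=\frac{(y,{}_ir(x))}{1-\pi_iq_i^{-2}}.
\end{equation}
In the quantum covering group $\UU$ we have, by \cite[Prop.~2.2.2]{CHW13},
\begin{equation}\label{eq:EF}
E_ix^--\pi_i^{p(x)}x^-E_i=\frac{\widetilde J_i\widetilde K_i\,{}_ir(x)^--\pi_i^{p(x)-p(i)}r_i(x)^-\widetilde K_{i}^{-1}}{\pi_iq_i-q_i^{-1}}.
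\end{equation}

\subsection{The $\imath^\pi$-divided powers}
Let $\tau$ be an involution of the Cartan datum and the root datum. Call $i$ \emph{fixed} if $i^*=i$. The algebra $\UUi\subset\UU$ is generated by the $\widetilde J_i$, the $K_\mu$ with $\tau\mu=-\mu$, and the elements
\[
B_i=F_i+\vs_iE_{i^*}\widetilde K_i^{-1}.
\]
We take $\vs_i\in\{q_i^{s_i},\pi_iq_i^{s_i}\}$ with $s_i\in\Z$, subject to
\[
\vs_{i^*}=\pi_iq_i^{-a_{ii^*}}\overline{\vs_i},\qquad
\vs_i=q_i^{-1}\ \text{ if } i=i^*,\qquad s_i=0\ \text{ if } a_{ii^*}=0 .
\]
The $B_i$ then satisfy the Serre relations of the $\theta_i$ modulo shorter monomials \cite[\S2.4]{C19}. (For $a_{ii^*}=0$ the factor $\pi_i$ is absent from the condition in \cite{C19,C21}. It is needed: the relation in question is the one for $B_iB_{i^*}-\pi_iB_{i^*}B_i$, where the coefficient of $\widetilde K_i^{-1}\widetilde K_{i^*}^{-1}$ is proportional to $\vs_i-\pi_i\vs_{i^*}$.)

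Let $X_\imath$ be the quotient of $X$ by the subgroup of those $\nu+\tau\nu$ which pair evenly with all odd nodes. For $\la\in X_\imath$ the integer $\la_i=\ang{i-i^*,\la}$ is well defined. So is the residue $t_i=t_i(\la)\in\{0,1\}$ of $\ang{i,\la}$ when $i$ is fixed or odd. The modified form $\UUidot$ has idempotents $1_\la$ for $\la\in X_\imath$, and $B_i1_\la=1_{\la-\alpha_i}B_i$.

If $i$ is not fixed, put $B_i^{(n)}=B_i^n/[n]_i^!$. If $i$ is fixed, the $\imath^\pi$-divided powers of \cite[\S3.2]{C19} are given by $B_i^{(0)}=1$ and
\begin{equation}\label{eq:idp}
B_iB_i^{(n)}1_\la=[n+1]_iB_i^{(n+1)}1_\la+\delta_{n\equiv t_i\,(2)}\,[n]_iB_i^{(n-1)}1_\la .
\end{equation}
As in \cite{C21}, let $\AUi$ be the $\A^\pi$-subalgebra generated by all $B_i^{(n)}1_\la$.

\subsection{Comparison with $\ff$}
Put
\[
c_i(\la)=\vs_i\,\pi_i^{\ang{i^*,\la}+1}q_i^{a_{ii^*}-1-\la_i}.
\]
For fixed $i$ this equals $\pi_i^{t_i+1}$. The next lemma generalizes a construction in \cite[\S2]{BWW23}.

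\begin{lem}\label{lem:fock}
There is a linear isomorphism $\jmath:\UUidot1_\la\to\ff$ with $\jmath(1_\la)=1$ and
\[
\jmath(B_iy)=\theta_i\,\jmath(y)+\frac{c_i(\mu)}{1-\pi_iq_i^{-2}}\,{}_{i^*}r(\jmath(y))
\qquad\text{for } y\in1_{\mu+\alpha_i}\UUidot1_\la .
\]
\end{lem}

\begin{proof}
Lift $\la$ to $X$ and choose a strictly dominant $\nu$. Identify the Verma module of highest weight $\la+2N(\nu+\tau\nu)$ with $\ff$. The Cartan generators of $\UUi$ act independently of $N$. Compute the action of $\vs_iE_{i^*}\widetilde K_i^{-1}$ by \eqref{eq:EF}. The term containing ${}_{i^*}r$ is the one displayed in the lemma. The term containing $r_{i^*}$ tends to $0$ in the $q^{-1}$-adic topology as $N\to\infty$.

The limit operators therefore make $\ff$ a $\UUi$-module, and we put $\jmath(y)=y\cdot1$. Then $\jmath(B_\bi1_\la)$ is $\theta_\bi$ plus shorter monomials. Since the Serre relations hold for the $B_i$ modulo shorter monomials, $\jmath$ is bijective.
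\end{proof}

\section{The 2-supercategory $\fU$}\label{sec:def}

\subsection{Parameters}
Let $\kk$ be a commutative ring. We work in one of two settings.
\begin{enumerate}
\item[(I)] All odd nodes are fixed. They are then called \emph{spin} nodes.
\item[(II)] We have $2=0$ in $\kk$. Then no node is called spin.
\end{enumerate}
Put $\sigma_{ij}=(-1)^{p(i)p(j)}\in\kk$. A dot on a strand of colour $i$ is denoted by $x$, and we set
\[
(z,\ m_{ij},\ \ep_i)=
\begin{cases}
(x^2,\ -a_{ij}/2,\ (-1)^{t_i+1})&\text{if $i$ is spin},\\
(x,\ -a_{ij},\ 1)&\text{otherwise}.
\end{cases}
\]
For spin $i$ the number $t_i$ is unchanged by adding roots to $\la$.

The parameters are polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ and units $\rho_{ij}$. We require $Q_{ii}=0$, and $Q_{ij}\in\kk^\times$ if $a_{ij}=0$. If $a_{ij}<0$, then $Q_{ij}$ is a combination of monomials $u^av^b$ with $a/m_{ij}+b/m_{ji}=1$, and its two extreme coefficients are units. We require $\rho_{ii}=\sigma_{ii}$, and $\rho_{ij}=1$ unless both $i$ and $j$ are fixed. Finally we require
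\begin{equation}\label{eq:Qsym}
Q_{i^*j^*}(-u,-v)=\sigma_{ij}(\rho_{ij}\rho_{ji})^2Q_{ij}(u,v).
\end{equation}

\begin{lem}\label{lem:param}
Parameters always exist in setting {\rm(II)}. They exist in setting {\rm(I)} if $\sqrt{-1}\in\kk$ and $m_{ij}\equiv m_{ji}\pmod2$ for all fixed $i\ne j$.
\end{lem}

\begin{proof}
For one pair in each $\tau$-orbit of pairs $\{i,j\}$, take $Q_{ij}=u^{m_{ij}}+(-v)^{m_{ji}}$, or $Q_{ij}=1$ if $a_{ij}=0$. If the orbit has two elements, \eqref{eq:Qsym} defines the other polynomial. If $j=i^*$, then \eqref{eq:Qsym} holds. If both nodes are fixed, it holds up to a sign. This sign is trivial in (II), and in (I) it is corrected by taking $\rho_{ij}\rho_{ji}=\sqrt{-1}$ when necessary.
\end{proof}

For $\mathfrak{osp}(1|2n)$ we have $m_{ij}=m_{ji}$ for all $i\neq j$, so the condition in (I) holds.

\subsection{Bubbles}
Rational functions of $u$ are expanded in powers of $u^{-1}$. For $g=\sum g_nu^n$ put
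\[
\Res g=g_{-1},\qquad g^+=\sum_{n\ge0}g_nu^n,\qquad g^o=\sum_n g_{2n+1}u^{2n}.
\]
Thus $g^+(y)=\Res g(u)/(u-y)$ and $g(u)-g(-u)=2u\,g^o(u)$. Set
\[
R_{ij}(u,v)=Q_{ij}(u,v)-\delta_{ij}(u-v)^{-2}.
\]

For spin $i$ put $\beta_i(u)=t_i/u$. For every other $i$ let
\[
\beta_i(u)=\zeta_i(\la)u^{n_i}+\sum_{m>0}\beta_{i,m}u^{n_i-m},\qquad n_i=\la_i+s_{i^*}.
\]
Here $\beta_{i,m}$ is a variable of weight $(\pi_iq_i^{-2})^m$ and $\zeta_i(\la)\in\kk$. We take $\zeta_i=t_i$ when $i$ is fixed. Let $\La_\la$ be the commutative $\kk$-algebra on these variables with the relations
\begin{equation}\label{eq:grass}
\beta_i(u)\beta_{i^*}(-u)+\delta_{ii^*}\beta_i^o(u)=Q_{ii^*}(u,-u).
\end{equation}
Write $\beta^L$ and $\beta^R$ for the series attached to $\la-\alpha_j$ and to $\la$. The \emph{slide through $(j,z)$} is the substitution given, for all non-spin $i$, by
\begin{equation}\label{eq:slide}
\beta_i^L(u)R_{i^*j}(-u,z)=\beta_i^R(u)R_{ij}(u,z)-\delta_{ii^*}R^o_{ij}(u,z).
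\end{equation}

\begin{lem}\label{lem:bubble}
The $\zeta_i(\la)$ can be chosen so that the leading coefficients in \eqref{eq:grass} and \eqref{eq:slide} agree. For any such choice, $\La_\la$ is non-negatively graded with degree zero part $\kk$, and the slides are isomorphisms $\La_{\la-\alpha_j}[z]\to\La_\la[z]$. Any two slides commute. The slides through $(j,z)$ and $(j^*,-z)$ are mutually inverse.
\end{lem}

\begin{proof}
Suppose $i$ is not fixed. By \eqref{eq:Qsym}, the slide multiplies $\beta_i$ by $R_{ij}(u,z)/R_{ij^*}(u,-z)$, and multiplies $\beta_{i^*}(-u)$ by the inverse of this series. The assertions about slides follow. Let $g_{ij}$ be the leading coefficient of the series. Then $g_{ij}g_{ij^*}=1$, and $g_{ij}=1$ for fixed $j$. If $\sum\nu_j\alpha_j$ vanishes in $X_\imath$, then $\nu_j=\nu_{j^*}$, so $\prod_jg_{ij}^{\nu_j}=1$. We may therefore choose $\zeta_i=1$ at one point of each coset of the root lattice, solve \eqref{eq:grass} for $\zeta_{i^*}$, and extend by \eqref{eq:slide}.

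Suppose $i$ is fixed. For a series $A$ with invertible leading coefficient put $A\star\beta=(A\beta-A^o)/A(-u)$. Then
\begin{gather*}
1-2u(A\star\beta)=\frac{A(u)}{A(-u)}(1-2u\beta),\\
(1-2u\beta(u))(1+2u\beta(-u))=1-4u^2\big(\beta(u)\beta(-u)+\beta^o\big).
\end{gather*}
Hence $\star$ is a group action which preserves the left side of \eqref{eq:grass}, and $A(u)A(-u)$ acts trivially. These statements follow for generic series over $\Z$, so they hold over any $\kk$. The slide is the action of $R_{ij}(u,z)$. It replaces $t_i$ by $1-t_i$ exactly when $a_{ij}$ is odd, as required. Finally, $R_{ij^*}(u,-z)$ is a unit multiple of $R_{ij}(-u,z)$.
\end{proof}

\subsection{Generators and relations}
We use 2-supercategories in the sense of \cite{BE17}, so the interchange law holds with the Koszul sign. Products of 2-morphisms are vertical composites. A numerical subscript is the position, counted from the left, of the first strand involved.

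\begin{definition}\label{def:U}
The 2-supercategory $\fU$ has objects $\la\in X_\imath$ and generating 1-morphisms $B_i1_\la:\la\to\la-\alpha_i$. Its generating 2-morphisms are \emph{boxes}, labelled by elements of $\La_\la$ and placed in regions labelled $\la$, together with the following:
\[
\begin{array}{lll}
\text{dots}& x:B_i1_\la\to B_i1_\la&\text{of weight }\pi_iq_i^{-2},\\
\text{crossings}& T:B_iB_j1_\la\to B_jB_i1_\la&\text{of weight }\pi^{p(i)p(j)}q^{i\cdot j},\\
\text{caps}&\ca^i:B_iB_{i^*}1_\la\to1_\la&\text{of weight }c_i(\la),\\
\text{cups}&\cu^i:1_\la\to B_iB_{i^*}1_\la&\text{of weight }c_{i^*}(\la-\alpha_{i^*})^{-1}.
\end{array}
\]
Write $e=\cu\ca$, with colours determined by the context. Boxes add and multiply as in $\La_\la$, and pass through a strand of colour $j$ by \eqref{eq:slide}. The other relations are
\begin{gather}
\ca_1\cu_2=1,\qquad \ca_2\cu^i_1=\ep_i,\qquad x_1\cu^i=-\ep_ix_2\cu^i,\qquad T_2\cu^i_1=\rho_{ij}T_1\cu^i_2\ \text{ on }B_j,\label{R:iso}\\
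\ca^if(x_1)\cu^i=\Res f\beta_i\qquad\text{for } f\in\kk[u],\label{R:circle}\\
Tx_1-\sigma_{ij}x_2T=\delta_{ij}-\delta_{ij^*}e,\qquad x_1T-\sigma_{ij}Tx_2=\delta_{ij}-\delta_{ij^*}\ep_ie\quad\text{on }B_iB_j,\label{R:dot}\\
T\cu^i=-\beta_i^+(x_2)\cu^{i^*},\label{R:1}\\
T^2=\sQ:=Q_{ij}(z_1,z_2)+\delta_{ij^*}\Res\Big(\frac1{u-x_2}\,e\,\frac{\beta_j(u)}{u-x_2}\Big)\quad\text{on }B_iB_j,\label{R:2}\\
T_1T_2T_1-T_2T_1T_2=C\quad\text{on }B_iB_jB_k.\label{R:3}
\end{gather}
The boxes in these formulas lie in the rightmost region. In \eqref{R:3}, $C$ is the unique combination of crossingless diagrams for which the two sides have the same supercommutators with dots. It is computed in Lemma~\ref{lem:C}, using only relations with at most two crossings.
\end{definition}

The relations are homogeneous. For \eqref{R:circle}, note that the conditions on $\vs$ give $\ca^i\cu^i$ the weight $(\pi_iq_i^{-2})^{n_i+1}$. Taking mates in \eqref{R:iso} and \eqref{R:1} gives
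\begin{equation}\label{eq:mates}
\ca^ix_1=-\ep_i\ca^ix_2,\qquad \ca^i_2T_1=\rho_{ij}\ca^i_1T_2,\qquad \ca^iT=-\ca^{i^*}\beta_i^+(x_2).
\end{equation}
For every colour, $z$ changes sign when it passes a cup or a cap.

\begin{rem}\label{rem:compare}
Suppose there are no odd nodes and all $\rho_{ij}=1$. Then these are the relations in the introduction of \cite{BWW25}, with arbitrary polynomials $Q_{ij}$ in place of their $Q^\imath_{i,j}$. Their bubble series are normalizations of our $\beta_i-\delta_{ii^*}/2u$. For fixed nodes with $a_{ij}$ odd, extra scalars are needed. We put them in $\rho_{ij}$, and have not matched them one by one with the scalars of \cite{BWW25}.

For a single spin node we get an odd nil-Brauer category in which all dotted circles vanish. The category of \cite{BS26} keeps the circles with an odd number of dots, and we have not compared the two sign conventions.
\end{rem}

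\section{Local computations}\label{sec:local}

\subsection{The crossing filtration}
A \emph{word} is a composite of generators, and a \emph{diagram} is the isotopy class of its picture. The interchange law and \eqref{R:iso} are the \emph{isotopy relations}. They identify words with the same diagram up to a unit. They also allow us to rotate endpoints, so we may assume that all endpoints are at the top.

A diagram is \emph{reduced} if it has no closed strand, no strand crosses itself, and no two strands cross twice. Its strands define a matching $M$ of the endpoints. Any two undecorated reduced diagrams with the same matching are connected by triangle moves; see \cite{CIM98}.

For each matching $M$ compatible with the colours, fix a reduced diagram and one point on each of its strands. A \emph{basic diagram} is obtained by placing dots at these points.

Let $H_c$ be the span of the words with at most $c$ crossings, modulo those instances of the relations in which every term has at most $c$ crossings. Put $H_c=0$ for $c<0$. The space of 2-morphisms is $\varinjlim H_c$. We shall prove the following statement by induction on $c$:
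\begin{itemize}
\item[$(\mathrm B_c)$] $H_c$ is free over $\La_\la$ on the basic diagrams with at most $c$ crossings.
\end{itemize}
Here $\la$ is the label of the rightmost region. Whenever we assume $(\mathrm B_c)$, we also assume it for all smaller values. Then $H_c/H_{c-1}=\bigoplus L_M$, where $L_M$ is spanned by the basic diagrams with matching $M$.

We often use one formal fact. If relations are applied in two disjoint parts of a word with $c$ crossings, then the lower terms, as elements of $H_{c-1}$, do not depend on the order of application.

Call an element \emph{supported on $M$} if it is killed by $z_a+z_b$ for all pairs $\{a,b\}\in M$.

\begin{lem}\label{lem:support}
Assume $(\mathrm B_c)$. If $0\ne Y\in H_c$ is supported on $M$, then the leading term of $Y$ lies in $L_M$.
\end{lem}

\begin{proof}
If $M'\neq M$, choose $\{a,b\}\in M\setminus M'$. On $L_{M'}$ the element $z_a+z_b$ acts as $\pm z_A\pm z_B$ for two different strands $A,B$. This map is injective.
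\end{proof}

\begin{lem}\label{lem:scalars}
Words with reduced, possibly dotted, diagrams can be rescaled by units so that the isotopy relations and the relation $T_1T_2T_1=T_2T_1T_2$ have all coefficients equal to $1$.
\end{lem}

\begin{proof}
Order and orient the strands. List the crossings according to their pairs of strands. After them list the dots, cups and caps in the order in which they occur along the strands. Multiply a word by the Koszul sign of the passage to this order, and by $\ep_i$ for each cap of colour $i$ traversed leftwards. This deals with the interchange law and the two zigzag relations.

Define the winding number of a point on a strand as the signed number of half turns made before it. The third relation in \eqref{R:iso} changes the winding number of one dot. The fourth changes one of the two winding numbers at one crossing. In both cases the possible values form a path, and each edge of the path comes from exactly one form of the relation. So these scalars are absorbed by factors attached to the dots and crossings.

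The braid relation preserves winding numbers and reverses the order of three crossings. It now has coefficient $-1$ exactly when all three strands are odd. To correct this, multiply by $-1$ for each triple $A<B<A'$ of pairwise crossing odd strands in which $A$ meets $B$ to the left of $A'$.
\end{proof}

\begin{lem}\label{lem:B0}
The statement $(\mathrm B_0)$ holds.
\end{lem}

\begin{proof}
Evaluate a crossingless word by sliding boxes outwards and removing circles, innermost first. The regions form a tree, and by Lemma~\ref{lem:bubble} it does not matter where a box crosses a given strand.

The value of a circle does not depend on how it is drawn. For a non-spin colour, the only signs are $x\mapsto-x$ at each of an even number of turns. For a spin colour, the value is zero unless the circle is undotted and $t_i=1$. In that case cups and caps are even and $\ep_i=1$. The remaining arcs are normalized by Lemma~\ref{lem:scalars}. This evaluation respects all relations in $H_0$ and fixes the basic diagrams.
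\end{proof}

\subsection{One and two crossings}
Sliding dots out of a monogon gives $Tf(x_1)\cu^i=\sK(f)$, where
\begin{equation}\label{eq:K}
\begin{aligned}
\sK(f)&=\big(\delta_{ii^*}f^o-(f\beta_i)^+\big)(x_2)\,\cu^{i^*}&&\text{if $i$ is not spin},\\
\sK(u^n)&=\kappa_nx_1^{n-1}\cu^i&&\text{if $i$ is spin}.
\end{aligned}
\end{equation}
Here $\kappa_n=1$ if $n>0$ and $n+t_i$ is odd, and $\kappa_n=0$ otherwise. This follows by induction on $\deg f$ from part (b) below.

In the next lemma, two computations with a diagram having $c$ crossings are compared in $H_{c-1}$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(a)] Two dots may pass through a crossing in either order. A dot passes through the two sides of $T_2\cu_1=\rho_{ij}T_1\cu_2$ with the same result. A box may pass above or below a crossing.
\item[(b)] The rule $Tf(x_1)\cu^i=\sK(f)$ is compatible with both relations \eqref{R:dot}.
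\item[(c)] The commutators of $T^2$ with dots, computed by \eqref{R:dot}, equal those of $\sQ$.
\item[(d)] Modulo isotopy, \eqref{R:1} is invariant under a full turn and \eqref{R:2} under a half turn.
\item[(e)] Removing the monogon or the bigon from $T^2\cu$ gives the same result.
\item[(f)] Removing either monogon from $\ca Tf(x_1)\cu$ gives the same result.
\item[(g)] Consider a dotted circle meeting a strand twice,
\[
\ca_1f(x_1)T_2^2\cu^i_1=\ca_2T_1f(x_1)T_1\cu^i_2\qquad\text{on }B_j.
\]
Removing either bigon, after sliding the dots off it, gives the same result.
\end{enumerate}
\end{lem}

\begin{proof}
Abbreviate $\ep=\ep_i$, $t=t_i$, $\delta=\delta_{ii^*}$ and $\gamma(u)=-\beta_{i^*}(-u)$.

(a) The lower terms of $T(x_1x_2-\sigma_{ij}x_2x_1)$ add up to a combination of $(x_1+\ep x_2)e$ and $e(x_1+\ep x_2)$. Both of these vanish. For $W=T_2\cu^i_1=\rho_{ij}T_1\cu^i_2$ and $j\in\{i,i^*\}$, both expressions give
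\begin{align*}
Wx-x_2W&=x_1W+x_3W=\delta_{ij}\cu_2-\delta_{ij^*}\cu_1&&\text{($i$ not spin)},\\
Wx+\ep x_2W&=\ep(\cu_1-\cu_2),\quad x_1W+\ep x_3W=\ep\cu_1-\cu_2&&\text{($i$ spin)}.
\end{align*}
For other $j$ there are only Koszul signs.

Use primes for dots at the bottom. Since slides commute, the two routes for a box differ by $hT$, where $h=g(z_2,z_1)-g(z_1',z_2')$ for some polynomial $g$. Dot slides turn $hT$ into an element $Z\in H_0$. By Lemma~\ref{lem:bubble}, $g$ is symmetric if $i=j$, and $g(z,-z)$ is constant if $j=i^*$. So $h$ kills the crossingless element $(z_2-z_1')T$. Hence $(z_2-z_1')Z=0$, which forces $Z=0$.

(b) For non-spin $i$, both relations reduce to the identities
\[
(uf\beta_i)^+-u(f\beta_i)^+=\Res f\beta_i,\qquad (uf)^o-uf^o=f(-u).
\]
For spin $i$ we have $x_2x_1^n\cu=(-1)^{n+t}x_1^{n+1}\cu$. The two relations become
\[
\kappa_{n+1}-(-1)^{n+t}\kappa_n=\kappa_n+(-1)^{n+t}\kappa_{n+1}=1-t\delta_{n0},
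\]
and these hold.

(c) On $B_iB_j$ with $i$ not spin, we get
\[
[T^2,x_2]=-[T^2,x_1]=\delta_{ij^*}(Te-eT)=\delta_{ij^*}\big(e\beta_j^+(x_2)-\beta_j^+(x_2)e\big).
\]
The commutators of $\sQ$ are the same. For spin $i$ we have $Te=eT=0$, and all the commutators vanish.

(d) For non-spin $i$ a full turn of \eqref{R:1} introduces no scalar, and for spin $i$ the right side is zero. Let $N_{ij}=\cu_2^j\cu_1^i$ be two nested cups. By \eqref{R:iso}, $T_1N_{ij}=\pm(\rho_{ij}\rho_{ji})^{-1}T_3N_{ji}$, with a sign symmetric in $i,j$. Therefore
\[
T_1^2N_{ij}=\sigma_{ij}(\rho_{ij}\rho_{ji})^{-2}T_3^2N_{ij}.
\]
The first term of $\sQ$ satisfies the same identity by \eqref{eq:Qsym}. The second satisfies it because it is symmetric in the dots on the cup and the cap.

(e) For fixed $i$ both results are zero. Otherwise the coefficient of $\cu^{i^*}$ in $T^2\cu^{i^*}$ is $-(\gamma^+\beta_i)^+$ by \eqref{R:1} and \eqref{eq:K}. By \eqref{R:2} it is $Q_{ii^*}(u,-u)+((\gamma-\gamma^+)\beta_i)^+$. Both are evaluated at $u=x_2$. They agree by the polynomial part of \eqref{eq:grass}.

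(f) For spin $i$ both results are zero, since $\kappa_1t=0$. Otherwise they are
\[
\Res\gamma\,\big(\delta f^o-(f\beta_i)^+\big)\qquad\text{and}\qquad\Res\gamma^+f\beta_i .
\]
For fixed $i$ we have $\Res\gamma f^o=\Res f\beta_i^o$. So the difference is $\Res f\,(\delta\beta_i^o-\beta_i\gamma)$, which is zero by \eqref{eq:grass}.

(g) Let $y$ be the element $z$ on the strand $j$. First suppose that $i$ is not spin, and let $\beta^L,\beta^R$ be the series $\beta_i$ on the two sides of that strand. The first expression gives
\[
\Res f\beta^LQ_{i^*j}(-u,y)+\delta_{ij}f(y)\Res\frac{\beta^R}{(u-y)^2}.
\]
In the second, slide $f$ through the lower crossing and use \eqref{R:2} and \eqref{eq:K}. The result is
\begin{multline*}
\Res f\beta^RQ_{ij}(u,y)+\delta_{ij^*}f(-y)\Res\frac{\beta^L}{(u+y)^2}
-\delta_{ij}\Res\frac{f(u)-f(y)}{(u-y)^2}\Big(\beta^R-\frac\delta{u+y}\Big)\\
+\delta_{ij^*}\Res\frac{f(u)-f(-y)}{(u+y)^2}\Big(\beta^L-\frac\delta{u-y}\Big).
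\end{multline*}
Now $R_{ii}^o=-2y/(u^2-y^2)^2$, and $R_{ij}^o$ is a polynomial for $j\neq i$. So the difference is
\[
\Res f\,\big(\beta^LR_{i^*j}(-u,y)-\beta^RR_{ij}(u,y)+\delta R_{ij}^o(u,y)\big),
\]
which is zero by \eqref{eq:slide}.

Now suppose that $i$ is spin. If $j\ne i$, both results are $tf(0)Q_{ij}(0,y)$. If $j=i$, the first is zero. For $f=u^n$ the second is
\[
\sum_{a+b=n-1}(-1)^b\,\ca_2T_1x_1^a(1-\ep e_1)x_2^b\cu_2 .
\]
We have $\ca_1x_2^m\cu_2=\eta_mx^m$ with $\eta_m=(-1)^{m(m+1)/2}$. So this equals $x^{n-2}$ times
\[
-\sum_{a+b=n-1}(-1)^{b+ab}\ep^a\kappa_b\eta_{b-1}\;-\sum_{a+b=n-1}(-1)^b\ep^{a-1}\kappa_a\eta_b .
\]
Each sum has $N=\lfloor(n-t)/2\rfloor$ nonzero terms when $n>0$. With their signs, the first contributes $\sum_{0\le m<N}(-1)^m$ and the second contributes the negative of this.
\end{proof}

\subsection{Three crossings}
Let $D$ be an undecorated reduced diagram with $c$ crossings. Form the direct sum of $H_{c-1}$ and the span of the words whose diagram is $D$ with dots and boxes added. Let $P_D$ be its quotient by the isotopy relations, the box relations and \eqref{R:dot}.

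\begin{lem}\label{lem:PD}
Assume $(\mathrm B_{c-1})$. Then $H_{c-1}$ embeds in $P_D$. The quotient is free over $\La_\la$ on the versions of $D$ with dots at one chosen point of each strand.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:scalars} we may work with diagrams. Move all boxes to the outer region and all dots to the chosen points. Two routes for a box differ by passages around crossings, cups and caps. Two dot slides interfere only if they use the same crossing. Lemmas~\ref{lem:bubble} and~\ref{lem:local}(a) show that the result is independent of all choices.
\end{proof}

For a strand $A$ of $D$ with endpoints $a,b$, choose the sign in $\ell_A=x_a\pm x_b$ so that $\ell_AD\in H_{c-1}$. The $\ell_A$ supercommute with one another. We have $\ell_A^2=z_a+z_b$ if $A$ is spin, and $\ell_A=z_a+z_b$ otherwise. As a module over $\La_\la$ and the dots at the boundary, $P_D$ is obtained from $H_{c-1}$ by adjoining a generator $D$ with prescribed values of the $\ell_AD$.

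Put $\Delta=T_1T_2T_1-T_2T_1T_2$ on $B_iB_jB_k$. For its middle strand, the operator $\ell$ is the supercommutator $Y\mapsto Yx_2\mp x_2Y$.

\begin{lem}\label{lem:C}
Assume $(\mathrm B_2)$. There is a unique $C\in H_0$ with $\ell_AC=\ell_A\Delta$ for all three strands $A$. The relation \eqref{R:3} is invariant under rotation. Put
\[
\partial Q=\frac{Q_{jk}(z_2,z_1)-Q_{jk}(z_2',z_1)}{z_2-z_2'}.
\]
The component of $C$ with matching $\cu_2\ca_1$ is
\[
-\delta_{ij^*}\rho_{jk}\,\partial Q\,\cu_2\ca_1\quad\text{($j$ not spin)},\qquad
\delta_{ij}\ep_j\rho_{jk}\,\partial Q\,\ell(\cu_2\ca_1)\quad\text{($j$ spin)}.
\]
The component with matching $e_2$ is
\[
\delta_{ij^*}\delta_{ik}\Res\frac{\beta_i(u)}{(u-x_1)(u-x_3)(u-x_3')}\;e_2 .
\]
The other three components are obtained from these by rotation.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:support}. By Lemma~\ref{lem:scalars}, a rotation takes $\Delta$ to a unit multiple of an element of the same form. So uniqueness implies rotation invariance.

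Slide a dot along the middle strand. The terms coming from $\delta_{ij}$ in \eqref{R:dot} cancel, and what remains is
\begin{align*}
\ell\Delta&=\delta_{jk^*}(T_2T_1e_2-e_1T_2T_1)+\delta_{ij^*}\sigma_{jj}\ep_j(T_1T_2e_1-e_2T_1T_2)\\
&=\delta_{jk^*}\rho_{ji}^{-1}(\sQ_2\cu_1\ca_2-\cu_1\ca_2\sQ_1)+\delta_{ij^*}\sigma_{jj}\ep_j\rho_{jk}(\sQ_1\cu_2\ca_1-\cu_2\ca_1\sQ_2).
\end{align*}
By rotation, every $\ell_A\Delta$ lies in $H_0$. The components of $\ell\Delta$ with matchings $\cu_2\ca_1$ and $e_2$ are the images under $\ell$ of the expressions in the statement.

Each of the five crossingless matchings $M'$ can be rotated to one of these two. So there are a strand $A\notin M'$ and an element $C_{M'}\in L_{M'}$ with $\ell_AC_{M'}=(\ell_A\Delta)_{M'}$. For any other strand $B$, Lemma~\ref{lem:PD} gives $\ell_A\ell_B\Delta=\pm\ell_B\ell_A\Delta$. Since $\ell_A$ is injective on $L_{M'}$, we get $\ell_BC_{M'}=(\ell_B\Delta)_{M'}$. Take $C=\sum C_{M'}$.
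\end{proof}

The last computation concerns a monogon crossed by another strand. Removing the monogon from $T_1T_2T_1\cu_1$, and the bigon from $T_2T_1T_2\cu_1$, turns $(\Delta-C)\cu^i_1$ into
\[
Z=T_1T_2\,\sK(1)_1-\rho_{ik}T_2\sQ_1\cu^i_2-C\cu^i_1\in H_2\qquad\text{on }B_k .
\]

\begin{lem}\label{lem:curl}
Assume $(\mathrm B_2)$. If $Z$ is supported on the matching of $\cu_2$, then $Z=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:support} it suffices to compute the coefficient of $\cu_2$. Put $y=z_1$. Suppose $i$ is spin. The first term is zero, and
\[
\rho_{ik}T_2\sQ_1\cu_2=\rho_{ik}\,t_i\,x_2\,\frac{Q_{ik}(z_2,y)-Q_{ik}(0,y)}{z_2}\,\cu_2=-C\cu_1 .
\]

Suppose $i$ is not spin, and put $w=x_3$. For the basic diagrams with one crossing, place the dots at the top left endpoint and at the bottom endpoint. The first term of $Z$ is $\rho_{ik}T_1h(x_1)T_1\cu_2$, where $h(u)=-(\beta^L)^+(-u)$. Apply \eqref{R:dot} once to clear the bigon, and once more to move the dots to their chosen places. Use \eqref{eq:K} for the second term of $Z$ and Lemma~\ref{lem:C} for the third. After division by $\rho_{ik}$, the coefficients of $\cu_2$ in the three terms are
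\begin{gather*}
\Res\frac{\beta^L}{u-w}\Big(\frac{\delta_{ik^*}}{(u+y)^2}-Q_{i^*k}(-w,y)\Big),\qquad
\delta_{ii^*}Q^o_{ik}(w,y)-\Res\frac{\beta^RQ_{ik}(u,y)}{u-w},\\
\Res\frac1{u-w}\Big(\beta^L\big(Q_{i^*k}(-u,y)-Q_{i^*k}(-w,y)\big)+\frac{\delta_{ik}\beta^R}{(u-y)^2}\Big).
\end{gather*}
The first minus the other two is the value at $u=w$ of
\[
\big(\beta^RR_{ik}(u,y)-\beta^LR_{i^*k}(-u,y)-\delta_{ii^*}R^o_{ik}(u,y)\big)^+ .
\]
This is zero by \eqref{eq:slide}.
\end{proof}

\section{The basis theorem}\label{sec:basis}

\begin{thm}\label{thm:basis}
For every commutative ring $\kk$ and every choice of parameters, the space $\Hom_{\fU}(B_\bi1_\la,B_\bj1_\la)$ is a free $\La_\la$-module on the basic diagrams.
\end{thm}

We fix $c\ge1$, assume $(\mathrm B_{c-1})$, and prove $(\mathrm B_c)$. We first construct a module $G\supset H_{c-1}$ of the expected size. We then define crossings $H_{c-1}\to G$ and caps $G\to G$, and check every relation on words with at most $c$ crossings. Relation \eqref{R:3} occurs only when $c\ge3$, and then Lemma~\ref{lem:C} is available.

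In this section $\pm$ is the Koszul sign. We suppress the shift of positions caused by a cup or a cap.

\subsection{Descents}
A position $a$ is a \emph{descent} of a matching if the endpoints $a,a+1$ are joined to each other (a \emph{cup descent}) or lie on strands which cross (a \emph{crossing descent}). Modulo lower terms, $L_M$ is then spanned by elements $x_a^n\cu_aY'$ or $T_aY'$ respectively, with $Y'$ basic.

Call an interval of endpoints \emph{plain} if it contains no pair $a,a+1$ forming a descent. We shall use the following fact.
\begin{equation}\label{eq:plain}
\text{The points of a plain interval lie on distinct, pairwise disjoint strands.}
\end{equation}
To see this, number the $n$ endpoints periodically, and let $\phi(a)\in(a,a+n)$ be the partner of $a$. For $a<b<a+n$, the strands at $a$ and $b$ are distinct and disjoint exactly when $\phi(a)>\phi(b)$. On a plain interval $\phi$ is decreasing.

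\subsection{The module $G$}
Form the direct sum of $H_{c-1}$ and the span of the decorated reduced words with $c$ crossings. Let $G$ be its quotient by the isotopy relations, the box relations, \eqref{R:dot} and \eqref{R:3}, applied to such words.

\begin{lem}\label{lem:G}
The module $G$ is free over $\La_\la$ on the basic diagrams with at most $c$ crossings.
\end{lem}

\begin{proof}
Suppose $D$ and $D'$ differ by a triangle move. Relation \eqref{R:3} expresses $D$ through $D'$ and $H_{c-1}$. By Lemma~\ref{lem:C} this substitution respects the values of the $\ell_A$. So it defines an isomorphism $P_D\to P_{D'}$ which is the identity on $H_{c-1}$. The decorated instances of \eqref{R:3} follow from the undecorated one by moving the decorations to the boundary.

By Lemma~\ref{lem:scalars}, a closed chain of triangle moves sends $D$ to $D+Y$ with $Y\in H_{c-1}$. All the $\ell_A$ kill $Y$, so $Y$ is supported on a matching with $c$ crossings. Hence $Y=0$ by Lemma~\ref{lem:support}. Thus all $P_D$ with a given matching are identified consistently, and Lemma~\ref{lem:PD} finishes the proof.
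\end{proof}

Dots, boxes and cups act on $G$ by composition, and they satisfy the relations involving only these generators.

\subsection{Crossings}
The operator $T_a$ is already defined on $H_{c-2}$. We extend it to $H_{c-1}\to G$, one matching $M$ with $c-1$ crossings at a time. If $a$ is not a descent of $M$, composition with $T_a$ preserves reducedness, and this defines the operator. If $a$ is a descent, we set
\begin{equation}\label{eq:defT}
T_a(T_aY')=\sQ_aY',\qquad T_a(x_a^n\cu_aY')=\sK(u^n)_aY'
\end{equation}
in the two cases.

These rules are well defined. Indeed, $T_aY'$ or $\sum_nx_a^n\cu_aY'_n$ lies in $H_{c-2}$ only if $Y'$, or each $Y_n'$, lies in the next lower step of the filtration. In that case \eqref{eq:defT} already holds.

\begin{lem}\label{lem:T}
The operators $T_a$ satisfy the last relation in \eqref{R:iso}, the relations \eqref{R:dot}--\eqref{R:3}, and the interchange law with dots, boxes, cups and crossings.
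\end{lem}

\begin{proof}
Interchange with dots, boxes and cups is clear from the definition, and so is \eqref{R:1}. The last relation in \eqref{R:iso} involves only reduced words. For the other relations we may take the argument $Y$ in the top step of the filtration.

\emph{Relation \eqref{R:dot}.} If $a$ is not a descent, this is a relation of $G$. For a cup descent it is Lemma~\ref{lem:local}(b), and for a crossing descent it is Lemma~\ref{lem:local}(c).

\emph{Relation \eqref{R:2}.} The operator $T_a^2-\sQ_a$ now commutes with dots. It kills $Y$ by definition if $a$ is not a descent. For a cup descent we may remove the dots and use Lemma~\ref{lem:local}(e).

On $T_aY'$ the operator acts as $(T\sQ-\sQ T)_aY'$. Taking $Y'$ to be nested cups shows that $T\sQ-\sQ T\in H_1$ is supported on the matching of $T$. This element lies in $H_0$, because $Q_{ij}(u,v)=Q_{ji}(v,u)$. So it vanishes by Lemma~\ref{lem:support}.

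\emph{Relation \eqref{R:3}.} Number the three points $1,2,3$ and put $\sD=\Delta-C$. By \eqref{R:dot} and Lemma~\ref{lem:C}, dots pass through $\sD$ along its strands with no lower terms. If the three points form a plain interval, then $\sD Y=0$ is a relation of $G$, by \eqref{eq:plain}.

On $T_2Y'$, apply \eqref{R:3} to the three inner crossings and use \eqref{R:2}. This gives
\[
\sD T_2Y'=(\sQ_1T_2T_1-T_2T_1\sQ_2-T_1C-CT_2)Y' .
\]
Taking $Y'$ to be nested cups shows that the bracket is supported on the matching of $T_2T_1$. Its terms with two crossings cancel, so it is zero. The argument for $T_1Y'$ is the same.

In the same way, $\sD\cu_1$ is supported on the matching of $\cu_2$, so it vanishes by Lemma~\ref{lem:curl}. The element obtained from $\sD\cu_2$ is a unit multiple of a rotation of one of the elements $Z$ of that lemma, by Lemmas~\ref{lem:local}(d) and~\ref{lem:C}. So it vanishes too.

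\emph{Interchange of $T_a$ and $T_b$, for $b\ge a+2$.} Suppose $Y=T_aY'$. Interchange with fewer crossings and \eqref{R:2} give
\[
T_aT_bY=\pm T_a^2T_bY'=\pm\sQ_aT_bY'=\pm T_bT_aY .
\]
A cup descent at $a$ is treated likewise, using \eqref{eq:K}, and so is a descent at $b$. Thus interchange holds whenever $a$ or $b$ is a descent.

If neither is a descent, then $T_aT_bY$ is reduced unless two nested strands join $\{a,a+1\}$ to $\{b,b+1\}$. In this last case we may assume that $Y$ is undotted. If $b=a+2$, the assertion is Lemma~\ref{lem:local}(d).

Otherwise consider the interval strictly between $a+1$ and $b$. A cup descent there is removed by induction on the number of endpoints. If it contains a crossing descent, write $Y=T_mY'$. Then
\[
T_aT_bT_mY'=\pm T_aT_m(T_bY')=\pm T_mT_aT_bY',
\]
because $a$ is a descent of $T_bY'$. The same holds with $a$ and $b$ exchanged, and we conclude by induction on $c$.

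If the interval is plain, the strand at $b-1$ crosses both nested strands. So we may take $Y=T_{b-1}T_bY'$, and
\[
T_bY=T_{b-1}T_bT_{b-1}Y'-CY' .
\]
Both $T_{b-1}Y'$ and $T_bT_{b-1}Y'$ have a descent at $a$. Hence $T_a$ passes through all three crossings, and it passes through $C$ by induction. Applying \eqref{R:3} to $T_aY'$ now gives $T_aT_bY=\pm T_bT_aY$.
\end{proof}

\subsection{Caps}
We extend $\ca_a$ from $H_{c-1}$ to $G$, by induction on the number of endpoints.

If the endpoints split into three plain intervals, then each strand meets two of the intervals. So any two strands meet a common interval, and by \eqref{eq:plain} there are no crossings. Since $c\geq1$, every matching with $c$ crossings therefore has a descent $b$ with $|b-a|\ne1$. Choose one.

If $b\neq a$, set
\[
\ca_a(T_bY')=\pm T_b(\ca_aY'),\qquad \ca_a(x_b^n\cu_bY')=\pm x_b^n\cu_b(\ca_aY').
\]
If $b=a$, use the last formula of \eqref{eq:mates}, or \eqref{R:circle}. These rules are well defined for the same reason as \eqref{eq:defT}. Each resulting operator supercommutes with dots and boxes away from the cap, by \eqref{R:dot} and induction.

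\begin{lem}\label{lem:cap}
The operator $\ca_a$ is independent of $b$. It satisfies the interchange law with cups and crossings, the zigzag relations, \eqref{R:circle}, and the last formula of \eqref{eq:mates}.
\end{lem}

\begin{proof}
Let $b<b'$ be two allowed descents. If $b'\ge b+2$, then $L_M$ is spanned by elements in which both descents are exposed at the top. On these, either definition gives the result of applying both rules.

If $b'=b+1$, both are crossing descents and neither equals $a$. Either the points $b$ and $b+2$ are joined, or the three points lie on pairwise crossing strands. Up to dots at the top, we may take $Y=T_b\cu_{b+1}Y'$ or $Y=T_bT_{b+1}T_bY'$ accordingly. The two definitions then agree by \eqref{R:iso} or \eqref{R:3} applied to $\ca_aY'$. These relations hold by Lemma~\ref{lem:T}.

Interchange with cups and \eqref{R:circle} now hold by definition. Interchange with $T_b$ holds by definition on an argument without a descent at $b$. On an argument with such a descent it follows from \eqref{R:2} or \eqref{eq:K}.

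Similarly, the formula for $\ca_aT_a$ holds by definition if $a$ is not a descent. For a cup descent it is Lemma~\ref{lem:local}(f). For a crossing descent it is the half turn of Lemma~\ref{lem:local}(e).

Finally consider a zigzag at the point $a$. There is a descent lying entirely to the left or entirely to the right of $a$, since otherwise we would have three plain intervals. Both sides of the zigzag relation commute with the corresponding crossing or dotted cup. So the relation follows by induction.
\end{proof}

\begin{lem}\label{lem:capcap}
Two caps at disjoint positions satisfy the interchange law on $G$.
\end{lem}

\begin{proof}
We begin with an observation. Suppose the endpoints split into four consecutive plain intervals $J_1,J_2,J_3,J_4$, possibly with $J_2$ or $J_4$ empty, and $J_3=\{b,b+1\}$. By \eqref{eq:plain}, a strand from $J_3$ to $J_2$ or to $J_4$ crosses nothing, and all strands below it join the same two intervals. Hence one of the following holds:
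\begin{enumerate}
\item[(i)] there is a cup descent joining $J_3$ to $J_2$ or to $J_4$;
\item[(ii)] both points of $J_3$ are joined to $J_1$.
\end{enumerate}

Let $\rot$ move the first endpoint below the diagram to the last position. It is a bijection on $G$, and by \eqref{eq:defT} it commutes with crossings not involving the first point. We claim that it also commutes with $\ca_b$ for $b\ge2$.

Take $J_1=\{1\}$ and $J_3=\{b,b+1\}$. If one of the four intervals contains a descent, the claim follows from Lemma~\ref{lem:cap} and induction. Otherwise (i) holds, since $J_1$ has only one point. Move the dots on that cup to its end outside $J_3$, and use the zigzag relation. This proves the claim.

After rotating, we may assume that the two caps are at $J_1=\{1,2\}$ and $J_3=\{b,b+1\}$. As before, Lemma~\ref{lem:cap} disposes of a descent inside one of the four intervals, and of case (i).

In case (ii), two nested strands join $J_1$ to $J_3$, and $m\ge1$ nested strands join $J_2$ to $J_4$. The capped diagram is a circle which meets each of these $m$ strands twice. It has a bigon at each end.

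To apply $\ca_1$ first, draw the minima of the two strands next to $J_1$. Then $\ca_1$ passes all the crossings and cancels a cup. The result is the word with one cap, in which the bigon next to $J_1$ has been removed by \eqref{R:dot} and \eqref{R:2}. Applying $\ca_b$ first removes the other bigon in the same way.

If $m\ge2$, place the dots of the circle between the first and last of the $m$ strands. The two bigons are then disjoint and undotted, so the results agree in $H_{c-1}$. If $m=1$, they agree by Lemma~\ref{lem:local}(g).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Apply the operators of a word to the empty diagram. By Lemmas~\ref{lem:T}, \ref{lem:cap} and~\ref{lem:capcap}, this defines a map $H_c\to G$. Every rule used to define an operator is a relation in $H_c$. So the composite $H_c\to G\to H_c$ is the identity.

Removing descents one at a time writes each basic diagram, modulo lower terms, using only dots, cups and crossings which keep it reduced. Hence $H_c\to G$ is surjective. Lemma~\ref{lem:G} now gives $(\mathrm B_c)$. Together with Lemma~\ref{lem:B0}, this proves the theorem.
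\end{proof}

\section{Categorification of $\UUidot$}\label{sec:K0}

Let $\kk$ be a field. Adjoin to $\fU$ shifts of degree and parity, finite direct sums, and images of idempotents of weight $1$. By Theorem~\ref{thm:basis}, the morphism categories are then Krull--Schmidt. Let $K_0(\fU)$ be the split Grothendieck ring. It is an $\A^\pi$-algebra, with shifts normalized by $\dim\Hom(qP,P')=q\dim\Hom(P,P')$.

\subsection{Quiver Hecke superalgebras}
Let $\mathcal R_n$ be the quiver Hecke superalgebra \cite{KKT16} on $n$ strands for the polynomials $Q_{ij}(z_1,z_2)$. It has a basis of dotted permutation diagrams. We use the following theorem, proved in \cite{KL11} without odd nodes and in \cite{HW15,KKO14} in the super case.

\begin{prop}\label{prop:KLR}
The indecomposable graded projective $\mathcal R_n$-supermodules, taken up to shift, form an $\A^\pi$-basis of $K_0(\mathcal R_n)$. There is an algebra isomorphism $\bigoplus_nK_0(\mathcal R_n)\cong{}_\A\ff$. It takes the projective $P_\bj$ attached to a sequence $\bj$ to $\theta_\bj$, and $\dim\Hom(P,P_\bj)=([P],\theta_\bj)$.
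\end{prop}

In characteristic $2$ with odd nodes, $\mathcal R_n$ is an ordinary quiver Hecke algebra with an extra parity grading. The proposition then reduces to \cite{KL11} as follows. Let $\Gamma$ be the group of weights $q^n\pi^p$ modulo $\pi q^2$. Dots, crossings of equal colours and double crossings have trivial class in $\Gamma$. So each $\Hom(P_\bi,P_\bj)$ lies in a single class, and both $K_0$ and $\ff$ are $\Gamma$-graded. Since $\pi\ne1$ in $\Gamma$, the specialization $\pi=1$ is injective on homogeneous elements.

Fix $\la$. Let $\mathcal I_n$ be the ideal of 2-morphisms which factor through sums of 1-morphisms $B_\bi1_\la$ of length at most $n$. Let $K_{\le n}\subset K_0(\fU)1_\la$ be spanned by the summands of these 1-morphisms.

\begin{lem}\label{lem:tri}
The ideal $\mathcal I_n$ has a $\La_\la$-basis consisting of suitably chosen basic diagrams with at most $n$ through strands. Moreover $K_{\le n}/K_{\le n-1}\cong K_0(\mathcal R_n)$, and this isomorphism matches the indecomposables.
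\end{lem}

\begin{proof}
Choose the basic diagrams in the form $UWV$. Here $W$ is a dotted permutation of the through strands, $V$ contains the caps, and $U$ contains the cups. The through strands do not cross each other in $U$ or in $V$.

Modulo $\mathcal I_{n-1}$, morphisms into a sequence of length $n$ are spanned by the $WV$. Morphisms out of it are spanned by the $UW$, and morphisms between two such sequences by the $W$. By induction, $\mathcal I_n$ is spanned by the $UWV$ with at most $n$ through strands. They are independent by Theorem~\ref{thm:basis}.

Modulo $\mathcal I_{n-1}$, the morphisms between sequences of length $n$ thus have the dotted permutations as a basis. There \eqref{R:dot} and \eqref{R:2} become the relations of $\mathcal R_n$, after changing the sign of $T$ on $B_iB_i$ for even $i$. In both algebras the right side of the braid relation is determined by its supercommutators with dots, so the braid relations also agree. The quotient is therefore $\La_\la\otimes\mathcal R_n$. The positive degree part of $\La_\la$ lies in its graded radical. The last assertion follows from the Krull--Schmidt property.
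\end{proof}

For a sequence $\bj$ of length $n$, let $V(P,\bj)$ be the quotient of $\Hom(P,B_\bj1_\la)$ by $\mathcal I_{n-1}$ and by the positive degree part of $\La_\la$. Let $\chi(P)$ be the function $\bj\mapsto\dim V(P,\bj)$. We regard $y\in\ff$ as the function $\bj\mapsto(y,\theta_\bj)$.

\begin{prop}\label{prop:rational}
There is an algebra isomorphism $\UUidot\cong\Q(q)^\pi\otimes_{\A^\pi}K_0(\fU)$ which sends $B_\bi1_\la$ to $[B_\bi1_\la]$. It identifies $\jmath$ with $\chi$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tri}, $V(B_\bi1_\la,\bj)$ has a basis of dotted reduced diagrams in which no two top endpoints are joined. Build such a diagram by reading $\bi$ from right to left. A letter $i$ either opens a new strand, or is capped with an open strand of colour $i^*$. In the second case that strand first crosses the open strands to its left.

These crossings give the factors in the formula \eqref{eq:der} for ${}_{i^*}r$. The cap, with any number of dots, gives $c_i(\mu)/(1-\pi_iq_i^{-2})$, where $\mu$ labels the region to its left. The strands still open at the end are joined to $\bj$ by a dotted permutation, and this gives the pairing with $\theta_\bj$. By Lemma~\ref{lem:fock} we get $\chi(B_\bi1_\la)=\jmath(B_\bi1_\la)$.

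By Lemma~\ref{lem:tri} and Proposition~\ref{prop:KLR}, the classes $[B_\bi1_\la]$ span over $\Q(q)^\pi$. Suppose $\xi\in K_{\le n}$ has nonzero image $y\in K_0(\mathcal R_n)$. On sequences of length $n$ we have $\chi(\xi)=y\ne0$. So $\chi$ is injective, and $\chi^{-1}\jmath$ is a linear isomorphism. It is multiplicative on the spanning set of monomials.
\end{proof}

\subsection{The $\imath^\pi$-divided powers}

\begin{prop}\label{prop:dp}
Under Proposition~\ref{prop:rational}, each $B_i^{(n)}1_\la$ is the class of an indecomposable 1-morphism.
\end{prop}

\begin{proof}
If $i$ is not fixed, then $\End(B_i^n1_\la)$ is the tensor product of $\La_\la$ with the nil-Hecke algebra, and the claim follows.

Let $i$ be fixed. Cups and caps of colour $i$ have degree $0$. By Theorem~\ref{thm:basis}, the lowest degree part of $\End(B_i^n1_\la)$ is spanned by the diagram $T_{w_0}$ of the longest permutation. Put $x^\varrho=x_1^{n-1}\cdots x_{n-1}$. Then $T_{w_0}x^\varrho T_{w_0}$ is a multiple of $T_{w_0}$. The multiple is $\pm1$, as we see in the even or odd nil-Hecke quotient \cite{EKL14}. So $\varepsilon_n=\pm x^\varrho T_{w_0}$ is an idempotent.

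Every element of $\varepsilon_n\End(B_i^n1_\la)\varepsilon_n$ has $x^\varrho$ as a left factor. So the degree zero part of this algebra is $\kk\varepsilon_n$, and the image $P_n$ of $\varepsilon_n$ is indecomposable. Shift it so that its class in $K_0(\mathcal R_n)$ is $\theta_i^{(n)}$.

It remains to compute $\chi(P_n)$, which involves only diagrams of colour $i$. Both the spin and the non-spin rank one relations are defined over $\Z$. For odd $i$ we keep the parity on the non-spin category as a formal grading. By Theorem~\ref{thm:basis} over $\Z$ and the first part of Lemma~\ref{lem:tri}, in either version $V(P_n,i^m)$ is a direct summand of a graded free $\Z$-module. So its graded dimension is the same over all fields.

Reduce the non-spin version modulo $2$ and modulo the positive degree part of $\La_\la$. Then \eqref{eq:slide} is trivial, so $\beta_i=t_i/u$ in every region. The relations become those of the spin version modulo $2$. Therefore $\chi(P_n)$ can be computed in the non-spin version over $\Q$.

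That version is the nil-Brauer category. By \cite[Theorems A and B]{BWW23}, the classes of its indecomposables, suitably shifted, are the elements defined by \eqref{eq:idp} with $\pi=1$. This proves the proposition for even $i$.

For odd $i$, give $B_i$ the class of $q^{t_i+1}$ in $\Gamma$. Each space $\Hom(B_i^n,B_i^m)$ lies in a single class, compatible with this choice, so $[P_n]$ is homogeneous. By \eqref{eq:idp}, so is $B_i^{(n)}1_\la$. They have the same leading term and agree at $\pi=1$. Hence they are equal.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:K0}
Let $\kk$ be a field and let $\fU$ be defined by any parameters, in setting {\rm(I)} or {\rm(II)}. There is a unique isomorphism of $\A^\pi$-algebras
\[
\AUi\xrightarrow{\ \sim\ }K_0(\fU),\qquad 1_\la\mapsto[1_\la],\quad B_i1_\la\mapsto[B_i1_\la].
\]
It takes every divided power $B_i^{(n)}1_\la$ to the class of an indecomposable 1-morphism.
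\end{thm}

\begin{proof}
By Lemma~\ref{lem:tri}, $K_0(\fU)$ is free over $\A^\pi$. So Proposition~\ref{prop:rational} embeds it in $\UUidot$. It contains $\AUi$ by Proposition~\ref{prop:dp}. A monomial $B_{i_1}^{(n_1)}\cdots B_{i_k}^{(n_k)}1_\la$ of total length $n$ has image $\theta_{i_1}^{(n_1)}\cdots\theta_{i_k}^{(n_k)}$ in $K_{\le n}/K_{\le n-1}$. These images span that quotient by Proposition~\ref{prop:KLR}. Induction on $n$ gives $K_0(\fU)=\AUi$.
\end{proof}

\begin{cor}
For every Cartan datum as in Section~\ref{sec:QCG} and every involution $\tau$, the algebra $\AUi$ has an $\A^\pi$-basis which contains all the divided powers $B_i^{(n)}1_\la$ and has structure constants in $\N[q^{\pm1},\pi]$.
\end{cor}

\begin{proof}
Take $\kk=\mathbb F_2$, for which parameters exist by Lemma~\ref{lem:param}. The classes of the indecomposable 1-morphisms, taken up to shift, form such a basis.
\end{proof}

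\end{document}
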